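\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Fq{\mathbb{F}_q}
\def\wFP{{\rm wFP}}
\def\tF{{\rm F}}
\def\Aut{{\rm Aut}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Subdirect Products with the Fewest Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least number of generators of a finitely presented full
subdirect product of $m$ non-abelian free groups of fixed rank has order
$\sqrt{\log m}$. For subdirect products of type $\tF_k$ the order is
$k+\sqrt{\log m}$, uniformly for $2\le k\le m$, and for $k<m$ this is attained
by groups that are not of type $\wFP_{k+1}$. The same holds for non-abelian
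limit groups of bounded rank. The most economical examples previously known,
Bridson's binary subgroups, have $\Theta(\log m)$ generators. It follows that
the largest number of limit groups needed to embed a finitely presented,
$d$-generator, residually free group is $2^{\Theta(d^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $S<G_1\times\dots\times G_m$ is a {\em subdirect product} if it maps
onto every factor, and it is {\em full} if it also meets every factor
non-trivially. Three generators suffice for a full subdirect product of any
number of free groups of rank $2$. Minasyan \cite{ashot}, who observed this,
discovered that finitely presented groups behave differently: if a full
subdirect product of $m$ limit groups is finitely presented and has $d$
generators, then $m\le\exp(C_\varepsilon d^{2+\varepsilon})$ for every
$\varepsilon>0$. He asked whether a polynomial bound might hold.

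Bridson \cite{binary} showed that it does not. Let $F$ be free of rank $r\ge2$.
His binary subgroup $B_0(m)<F^m$ is a finitely presented full subdirect product
with $r\lfloor1+\log m\rfloor$ generators (logarithms are to base $2$). With
$r$ more generators he obtains a group $B_1(m)$ which, for $m\ge5$, is of type
$\wFP_3$ but not $\wFP_4$. Thus the least possible number of generators was
known to lie between $(\log m)^{1/2-o(1)}$ and $O(\log m)$. In this article we
determine its order of magnitude, for every degree of finiteness.

\subsection{The optimal number of generators}
We write $d(G)$ for the least size of a generating set of $G$. A group is of
type $\tF_k$ if it has a classifying space with finite $k$-skeleton, so $\tF_2$
is finite presentability. It is of type $\wFP_k$ if all of its subgroups of
finite index have finitely generated integral homology in degrees up to $k$.
The first property implies the second.

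\begin{theorem}\label{t:main}
There is a constant $c>0$, and for each $r\ge2$ a constant $C_r$, such that the
following hold. Let $2\le k\le m$ and let
$D=\Lambda_1\times\dots\times\Lambda_m$, where the $\Lambda_i$ are non-abelian
limit groups with $d(\Lambda_i)\le r$; for instance $D=F^m$.
\begin{enumerate}
\item There is a full subdirect product $S<D$ of type $\tF_k$ with
$$d(S)\le rk+C_r\sqrt{\log m}.$$
\item If $k<m$, there is one that is of type $\tF_k$ but not of type
$\wFP_{k+1}$, with $d(S)\le 2rk+C_r\sqrt{\log m}$.
\item Every full subdirect product $S<D$ of type $\wFP_k$ has
$$d(S)\ge\max\{2k,\ c\sqrt{\log m}\}.$$
\end{enumerate}
\end{theorem}

The construction works for arbitrary factors. We say that a subgroup of a direct
product {\em virtually surjects to $k$-tuples} if its image in the product of
any $k$ of the factors has finite index.

\begin{theorem}\label{t:general}
If $2\le k\le m$ and $G_1,\dots,G_m$ are $r$-generator groups, then
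$G_1\times\dots\times G_m$ contains a subdirect product $S$ that virtually
surjects to $k$-tuples and has $d(S)\le rk+C_r\sqrt{\log m}$.
\end{theorem}

The word ``virtually'' cannot be removed. If $S<F^m$ maps onto every pair of
factors, as all binary subgroups do, then composing the coordinate projections
with an epimorphism $F\to\Z/2$ gives $m$ distinct homomorphisms, so
$d(S)\ge\log m$.

\subsection{Embeddings of residually free groups}
Let $\delta(d)$ be the largest $m$ for which some direct product of $m$ limit
groups has a finitely presented $d$-generator subgroup meeting each factor
non-trivially. Every finitely presented, $d$-generator, residually free group
embeds in a product of at most $\delta(d)$ limit groups \cite{ashot}. The
results quoted above place $\log\delta(d)$ between a multiple of $d$ and
$d^{2+o(1)}$.

\begin{corollary}\label{c:delta}
$\delta(d)=2^{\Theta(d^2)}$. The lower bound is attained by finitely presented,
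$d$-generator, residually free groups that contain a direct product of
$2^{\Theta(d^2)}$ non-abelian free groups.
\end{corollary}

\subsection{The method and its sources}
Suppose that $S<F^m$ is generated by the diagonal and a set $X$. Then $S$
virtually surjects to pairs if, in every infinite quotient of $F$, the elements
of $X$ distinguish any two of the $m$ coordinates. Let $s\approx\sqrt{\log m}$.
We first choose $O(s)$ elements at random, so that in an infinite quotient at
most $2^{O(s)}$ coordinates can be confused with one another. The main step is
to show that each further element can reduce this number by a constant factor,
until it is $O(s)$. After that, $O(s)$ elements remove all confusion. Finite
quotients obstruct this process, and we handle them by presenting all of them
along a single chain of normal subgroups.

Several ingredients are borrowed. The random choice uses property (T) for
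$\Aut(F_n)$ in the manner of Lubotzky and Pak \cite{LP}, the usual random
construction of list-recoverable codes, and a count of normal subgroups that
follows Mann \cite{mann} and Lubotzky \cite{lub}. The Chinese remainder
principle for perfect groups is familiar from work on generating direct powers
\cite{WW}. The passage from pairs to $k$-tuples uses Vandermonde matrices, as do
the examples in \cite{BHMS}. Item (3) of Theorem \ref{t:main} is Minasyan's
argument with its parameters optimised.

We also use the classification of finite simple groups, through the fact that a
finite simple group $T$ can be defined by $O(\log|T|)$ relations. The published
proofs of this conjecture of Mann exclude the Ree groups ${}^2G_2(q)$. We
understand that Hulpke, Kassabov, Seress and Wilson have treated those groups in
unpublished work, which we have not seen. We include a proof of what we need and
claim no priority for it.

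Section \ref{s:prelim} collects preliminary facts and Section \ref{s:chain}
builds the chain of normal subgroups. The results stated above are proved in
Section \ref{s:proof}. Section \ref{s:ree} deals with the Ree groups, and the
last section lists some questions that remain.

\section{Preliminaries}\label{s:prelim}

Throughout, $F$ is free with basis $a_1,\dots,a_r$, where $r\ge2$, and
$\nc{\,\cdot\,}$ denotes normal closure in $F$. Unless we say otherwise,
``normal'' means normal in $F$. The positive integers $C_0,C_1,\dots$ and all
implied constants depend only on $r$.

\subsection{Coordinate projections and finiteness properties}
Limit groups have finite classifying spaces \cite{sela}, and the non-abelian
ones map onto the free group of rank $2$. We write $\gamma_j$ for the terms of
the lower central series.

\begin{theorem}\label{t:VS}
Let $2\le k\le m$ and $S<D=G_1\times\dots\times G_m$.
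\begin{enumerate}
\item {\rm\cite{BHMS}} If the $G_i$ are finitely presented and $S$ virtually
surjects to pairs, then $S$ is finitely presented and contains
$\gamma_{m-1}(D_0)$ for some $D_0<D$ of finite index.
\item {\rm\cite{CS}} If the $G_i$ are of type $\tF_k$ and $S$ virtually surjects
to $k$-tuples, then $S$ is of type $\tF_k$.
\item {\rm\cite{Koch,Kuckuck}} A full subdirect product of non-abelian limit
groups is of type $\wFP_k$ if and only if it virtually surjects to $k$-tuples.
\end{enumerate}
\end{theorem}

Item (2) is a recent theorem of Cohen and Shusterman. Without it, Theorem
\ref{t:main} holds with ``finitely presented and of type $\wFP_k$'' in place of
``of type $\tF_k$''.

\subsection{Relations for finite groups}

\begin{theorem}\label{t:simple}
Every finite simple group $T$ has a presentation with two generators and at most
$C_0\log|T|$ relations.
\end{theorem}

This is obvious for cyclic groups. For all other groups except ${}^2G_2(q)$ it
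follows from \cite[Corollary A$'$]{GKKL}. The remaining case is proved in
Section \ref{s:ree}.

\begin{lemma}\label{l:chief}
Let $P\le Y<W$ be normal subgroups such that $W/Y$ is a finite chief factor of
$F$, and suppose that $W=P\nc{z_1,\dots,z_l}$. Then $Y$ is normally generated by
$P$ and at most $l+C_1\log[W:Y]$ further elements.
\end{lemma}

\begin{proof}
Write $W/Y=T^{f_1}\times\dots\times T^{f_h}$, where $T$ is simple (possibly
cyclic), $f_j\in F$ and $f_1=1$. Lift the generators of $T$ given by Theorem
\ref{t:simple} to $x,y\in W$, and let $\Sigma=\{x^{f_j},y^{f_j}:1\le j\le h\}$.
The following relations hold modulo $Y$:
\begin{itemize}
\item the defining relations of $T$, in $x$ and $y$;
\item $x$ and $y$ commute with $x^{f_j}$ and $y^{f_j}$, for $j\ge2$;
\item each $z_i$, and each conjugate of an element of $\Sigma$ by some
$a_i^{\pm1}$, equals a suitable word in $\Sigma$.
\end{itemize}
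There are at most $C_0\log|T|+4h(r+1)+l$ of them. Let $Y_0\le Y$ be the normal
subgroup that they generate together with $P$. In $F/Y_0$ the subgroup
$\langle\Sigma\rangle$ is normal and contains the $z_i$, so it is $W/Y_0$. The
subgroup $\langle x,y\rangle$ has order at most $|T|$ and is normal in $W/Y_0$,
and therefore the same is true of its conjugates under $F$. Hence
$[W:Y_0]\le|T|^h$ and $Y_0=Y$.
\end{proof}

By descending a chief series we obtain:

\begin{corollary}\label{c:rels}
A normal subgroup $L$ of finite index is normally generated by at most
$r+C_1\log[F:L]$ elements.
\end{corollary}

When $F/L$ is soluble this uses only the cyclic case of Theorem \ref{t:simple},
so we may apply it to soluble groups in Section \ref{s:ree}.

Let $s\ge1$. Call a normal subgroup $L$ of finite index {\em $s$-critical} if
$[F:L]>2^s$ and there is a chief factor $L^+/L$ with $[F:L^+]\le2^s$. Every
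normal subgroup of finite index greater than $2^s$ lies in an $s$-critical one.

\begin{lemma}\label{l:count}
There are at most $\nu^{C_2s}$ $s$-critical subgroups of index $\nu$.
\end{lemma}

\begin{proof}
Fix a normal subgroup $L$ of index at most $2^s$. We claim that there are
$q^{O(s)}$ chief factors $L/L'$ of any given order $q$.

If $L/L'$ is abelian, it is one of at most $2^s$ irreducible $F/L$-modules of
order $q$. An equivariant map from $L$ to such a module is determined by the
images of the $O(s)$ normal generators provided by Corollary \ref{c:rels}.

Otherwise $L/L'\cong T^h$ with $T$ non-abelian simple, and $h\le2^s$ because
$F/L$ permutes the factors transitively. There are at most two simple groups of
each order, so at most $2\log q$ possibilities for $T^h$. The subgroup $L'$ is
the intersection of $L$ with the kernel of a homomorphism $F\to\Aut(T^h)$, and
$|\Aut(T^h)|\le|T|^{2h}h!\le q^{2+s}$. This proves the claim.

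Apply the claim along a chief series from $F$ down to an $s$-critical subgroup
of index $\nu$. The orders of the factors form an ordered factorisation of
$\nu$. There are at most $\nu^2$ such factorisations, by induction and the
inequality $\sum_{q\ge2}q^{-2}<1$.
\end{proof}

\subsection{A Chinese remainder lemma}
Fix a normal subgroup $R$ of finite index. A normal subgroup $N$ is
{\em admissible} if $R\le N[R,R]$, that is, if $R/(R\cap N)$ is perfect. Any
normal subgroup containing an admissible one is admissible.

\begin{lemma}\label{l:CRT}
\begin{enumerate}
\item If $N$ is admissible, $P$ is normal and $R\le NP$, then
$R=(R\cap N)(R\cap P)$.
\item Let $N_1,\dots,N_h$ be admissible, with $R\le N_iN_j$ whenever $i\ne j$.
Given $g_1,\dots,g_h\in R$, there is $g\in R$ with $g\equiv g_i \bmod N_i$ for
all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $R=(R\cap N)[R,R]$ and
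$[R,R]\le[N,R][P,R]\le(R\cap N)(R\cap P)$.
For (2), fix $i$. By (1), each $R\cap N_j$ with $j\ne i$ maps onto the perfect
group $R/(R\cap N_i)$. Hence so does the iterated commutator of these subgroups,
which lies in their intersection. Therefore $R\to\prod_iR/(R\cap N_i)$ is onto.
\end{proof}

\section{Presenting all finite quotients along one chain}\label{s:chain}

We keep the subgroup $R$. Corollary \ref{c:rels} presents each quotient of $F/R$
separately. We need to impose relations one at a time, in a way that remains
consistent when one quotient is replaced by a smaller one. This is the purpose
of item (1) below.

\begin{proposition}\label{p:chain}
Let $s\ge1$ be an integer and put $n=r+(C_1+2)s$. To each normal subgroup
$L\ge R$ of index at most $2^s$ in $F$, and each integer $j\ge0$, one can assign
a normal subgroup $P(L,j)$ so that:
\begin{enumerate}
\item if $L\le L'$ then $P(L',j)\le P(L,j)$;
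\item $R\le P(L,0)$ and $P(L,n)=1$;
\item if $j\ge1$ and $N$ is an admissible subgroup with $L\le NR$,
$P(L,j)\le N$ and $R\le NP(L,j-1)$, then $R\le N\nc{u}$ for some $u\in R$.
\end{enumerate}
\end{proposition}

Let $L\ge R$ be normal. An inclusion $P\le P'$ of normal subgroups is a
{\em free step} if $P\cap R=P'\cap R$. It is an {\em $L$-step} if $P'=P\nc{y}$
for some $y\in L$, or equivalently for some $y\in PL$. An {\em $L$-path} is a
finite ascending sequence in which each inclusion is designated as a step of one
of these two kinds. Its {\em cost} is the number of $L$-steps.

\begin{lemma}\label{l:chain}
Let $P$ be normal and $W=P\nc{z}$. There is a finite chain of normal subgroups
between $P$ and $W$ which contains, for every normal $L\ge R$, an $L$-path from
$P$ to $W$ that ends with an $L$-step and costs at most
$1+(C_1+2)\log[WL:PL]$.
\end{lemma}

\begin{proof}
Put $W_0=W\cap PR$. We argue by induction on $[W:W_0]=[WR:PR]$. If this is $1$,
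then $P\le W$ is an $L$-step for every $L$.

Otherwise consider the maximal members among the normal subgroups $Y$ with
$W_0\le Y<W$, and let $J$ be their intersection. Write
$J=Y_1\cap\dots\cap Y_h$ irredundantly in terms of them. Put $Y=Y_1$ and
$Y'=W\cap Y_2\cap\dots\cap Y_h$. Then $W/J=Y/J\times Y'/J$, so $Y/J$ is normally
generated by the image of one element $z'\in Y$, namely a lift of the first
component of $z$. Let $P'=P\nc{z'}$. Any maximal member that contains $z'$
contains $J\nc{z'}=Y$. Since $W\cap P'L$ contains $W_0$ and $z'$, it follows
that for every normal $L\ge R$,
\begin{equation}\label{e:dich}
\text{either}\quad W\le P'L\quad\text{or}\quad W\cap P'L\le Y.
\end{equation}

By Lemma \ref{l:chief}, $Y=P'\nc{y_1,\dots,y_l}$ with $l\le1+C_1\log[W:Y]$. We
pass from $P$ to $Y$ by adjoining $z',y_1,\dots,y_l$ in turn. Because
$W\cap R\le Y$, the step $Y<W$ is free and $[YR:PR]<[WR:PR]$. So the inductive
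hypothesis gives a chain for each of these $l+1$ extensions. We concatenate
these chains and add $W$ at the top.

Suppose that $W\le P'L$. Take the $L$-path from $P$ to $P'$ and let $P''\le P'$
be its last step. Then $z\in P'L=P''L$, so we may replace this step by the
$L$-step $P''\le W$, at no extra cost.

In the other case of \eqref{e:dich} we have $W\cap L\le Y$, so $[WL:YL]=[W:Y]$.
Follow the $l+1$ paths given by induction, then the free step $Y<W$, and then
the trivial $L$-step $W\le W$. The cost is at most
$$l+2+(C_1+2)\log[YL:PL]\ \le\ 1+(C_1+2)\log[WL:PL],$$
because $l+1\le(C_1+2)\log[W:Y]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chain}]
Starting from the trivial subgroup, apply Lemma \ref{l:chain} with
$z=a_1,\dots,a_r$ in turn. The resulting chain $\mathcal C$ contains, for each
$L$ under consideration, an $L$-path from $1$ to $F$ of cost at most $n$. Let
$P(L,j)$ be the smallest member of $\mathcal C$ that is joined to $F$ by an
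$L$-path in $\mathcal C$ of cost at most $j$. Then (2) is clear, and (1) holds
because an $L$-path is an $L'$-path.

For (3), take such a path from $P=P(L,j)$. If all of its steps are free, then
$R\le P\le N$ and we take $u=1$. Otherwise let $P'\le P'\nc{y}$, with $y\in L$,
be its first $L$-step. Then $P'\cap R=P\cap R\le N$ and $P(L,j-1)\le P'\nc{y}$.
Choose $u\in R$ with $y\in Nu$. We get $R\le N\nc{u}P'$, and Lemma
\ref{l:CRT}(1) gives $R\le N\nc{u}(P'\cap R)=N\nc{u}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix $m\ge2$ and put $s=\lceil\sqrt{\log m}\rceil$, so that $m\le2^{s^2}$. We
regard elements of $F^m$ as functions on $[m]=\{1,\dots,m\}$. For $X\subset F^m$
and $A\subset[m]$, let
$$N_A(X)=\nc{\,x(i)^{-1}x(j):x\in X,\ i,j\in A\,}.$$
Note that $N_A(X)N_{A'}(X)=N_{A\cup A'}(X)$ if $A\cap A'\ne\emptyset$. Most of
the work lies in the following statement.

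\begin{proposition}\label{p:pairs}
There is a set $X\subset F^m$ of size $O(s)$ such that $N_A(X)$ has finite index
in $F$ for every pair $A\subset[m]$.
\end{proposition}

\subsection{A random start}

\begin{lemma}\label{l:T}
There are $X_1\subset F^m$ of size $O(s)$ and $t_0=2^{O(s)}$ such that
$N_A(X_1)$ has finite index whenever $|A|\ge t_0$.
\end{lemma}

\begin{proof}
The group $\Aut(F_{r+3})$ has property (T) \cite{KNO,KKN}. Fix a finite
symmetric generating set containing $1$. There is $\lambda<1$ such that the
associated averaging operator has norm at most $\lambda$ in every unitary
representation without non-zero invariant vectors.

The group $\Aut(F_{r+3})$ acts compatibly on $G^{r+3}={\rm Hom}(F_{r+3},G)$ for
all quotients $G$ of $F$. If $G$ is infinite, then so is the orbit in $G^{r+3}$
of $v=(a_1,\dots,a_r,1,1,1)$, since it contains every $(a_1,\dots,a_r,g,1,1)$.
So $\ell^2$ of this orbit has no non-zero invariant vector, and after $l$ steps
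the random walk from $v$ gives mass at most $\lambda^l$ to each point. Take
$l=O(s)$ with $\lambda^l\le2^{-s}$ and list the endpoints in $F^{r+3}$ of all
walks of length $l$. We obtain a list $v_1,\dots,v_M$, with $M=2^{O(s)}$, such
that in any infinite quotient of $F$ no value is taken more than $2^{-s}M$
times.

A {\em box} is a product of $s$ subsets of $[M]$, each of size at most
$2^{-s}M$. There are at most $2^{Ms}$ boxes, and each has density at most $1/m$
in $[M]^s$. Choose $\kappa:[m]\to[M]^s$ uniformly at random and let $t_0=Ms+2$.
The probability that $t_0$ indices are sent into one box is at most
$2^{Ms}\binom{m}{t_0}m^{-t_0}\le2^{Ms}/t_0!<1$. Fix $\kappa$ for which this does
not happen. The map
$$i\mapsto(v_{\kappa(i)_1},\dots,v_{\kappa(i)_s})\in F^{(r+3)s}$$
has $(r+3)s$ components, and these form the set $X_1$. If $F/N_A(X_1)$ is
infinite, then $\kappa(A)$ lies in a box, so $|A|<t_0$.
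\end{proof}

\begin{lemma}\label{l:random}
For each normal subgroup $E$ of finite index there is $X\subset F^m$, with
$|X|\le(C_2+2)s+2$, such that $[F:N_A(X)E]\le2^s$ for every pair $A$.
\end{lemma}

\begin{proof}
Choose $d=(C_2+2)s+2$ elements of $F^m$ whose coordinates are independent and
uniform modulo $E$. If $L\ge E$ is normal of index $\nu$, then $N_A(X)\le L$
with probability $\nu^{-d}$. By Lemma \ref{l:count}, the probability that some
$N_A(X)E$ lies in an $s$-critical subgroup is at most
$m^2\sum_{\nu>2^s}\nu^{-2s-2}<1$.
\end{proof}

From now on, $R$ is the intersection of all normal subgroups of index at most
$2^s$ and all $N_A(X_1)$ with $|A|\ge t_0$. It has finite index in $F$.

\begin{lemma}\label{l:start}
There is $X_0\supset X_1$ of size $O(s)$ such that $N_A(X_0)$ is admissible and
$[F:N_A(X_0)R]\le2^s$ whenever $|A|\ge2$.
\end{lemma}

\begin{proof}
It suffices to consider pairs $A$. Apply Lemma \ref{l:random} with $E=[R,R]R^2$
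to obtain $X_2$. By the definition of $R$ we have $R\le N_A(X_2)[R,R]R^2$. Thus
the image of $R$ in $F/N_A(X_2)$, which is finitely generated, has finite
abelianisation. So $E'=\bigcap_AN_A(X_2)[R,R]$ has finite index. Apply the lemma
to $E'$ to obtain $X_3$, and let $X_0=X_1\cup X_2\cup X_3$. Then
$N_A(X_0)[R,R]$ contains $N_A(X_3)E'$, so it has index at most $2^s$ and hence
contains $R$.
\end{proof}

\subsection{Lowering the level}
Let $n=O(s)$ be as in Proposition \ref{p:chain}. For $B\subset[m]$ with
$|B|\ge2$ we abbreviate $P(N_B(X_0)R,j)$ to $P(B,j)$. Thus $P(B',j)\le P(B,j)$
if $B\subset B'$. We say that a set $X\supset X_0$ has {\em level $t$} if
$R\le N_B(X)$ whenever $|B|>t$. The set $X_0$ has level $t_0$, and we want to
reach level $1$.

\begin{lemma}\label{l:fast}
If $X$ has level $t\ge2$, then there is $x\in R^m$ such that $X\cup\{x\}$ has
level $\lfloor(3t+2n)/4\rfloor$.
\end{lemma}

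\begin{proof}
For $|B|\ge2$ and $j\ge0$ put $\tau(B,j)=\lceil t/2\rceil+t-|B|+j$. We shall
arrange that
\begin{equation}\label{e:fast}
R\le N_B(X)\,P(B,j)\,N_A(x)\quad
\text{whenever $A\subset B$ and $|A|\ge\tau(B,j)$.}
\end{equation}
This suffices, because if $4|B|>3t+2n$ we may take $A=B$ and $j=n$. If $j=0$ or
$|B|>t$, then \eqref{e:fast} holds for every $x$. In the other cases
$\tau(B,j)\ge\lceil t/2\rceil+1$, and it is enough to consider $|A|=\tau(B,j)$.

We choose the coordinates of $x$ in order. Suppose that
$x(1),\dots,x(i-1)\in R$ have been chosen so that \eqref{e:fast} holds whenever
$A\subset[i-1]$. A {\em task} is a triple $(A,B,j)$ with
$$j\ge1,\quad i\in B,\quad|B|\le t,\quad A\subset B\cap[i-1],\quad
|A|=\tau(B,j)-1.$$
There are finitely many tasks. To each we attach the admissible subgroup
$M=N_B(X)P(B,j)N_A(x)$. As $|A|=\tau(B,j-1)$, we already know that
$R\le MP(B,j-1)$. So Proposition \ref{p:chain}(3) provides $u\in R$ with
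$R\le M\nc{u}$.

We claim that $R\le MM'$ for the subgroups of distinct tasks $(A,B,j)$ and
$(A',B',j')$. Assume that $j\le j'$ and put $B^*=B\cup B'$. Since
$i\in B\cap B'$, we have $N_{B^*}(X)\le MM'$, which settles the case $|B^*|>t$.
If $|B^*|\le t$, then $A$ and $A'$ intersect, being subsets of
$B^*\smallsetminus\{i\}$ of size at least $t/2$. Hence
$$MM'\ge N_{B^*}(X)\,P(B^*,j)\,N_{A\cup A'}(x).$$
The right side contains $R$ unless $|A\cup A'|\le\tau(B^*,j)-1$. But
$\tau(B^*,j)-1$ is at most $\tau(B,j)-1=|A|$ and at most $\tau(B',j')-1=|A'|$.
So in the exceptional case all of these numbers are equal. That forces $A=A'$,
$B=B^*=B'$ and $j=j'$. The claim is proved.

By Lemma \ref{l:CRT}(2) there is $x(i)\in R$ with
$x(i)\equiv x(\min A)\,u\bmod M$ for every task. Then
$N_B(X)P(B,j)N_{A\cup\{i\}}(x)$ contains $M$ and $u$, and hence $R$. So
\eqref{e:fast} now holds for subsets of $[i]$.
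\end{proof}

\begin{lemma}\label{l:slow}
If $X$ has level $t\ge2$, then level $1$ can be reached by adjoining at most
$n+t-2$ elements.
\end{lemma}

\begin{proof}
We construct $X=X^0\subset X^1\subset\cdots$, adjoining one element at a time,
so that
\begin{equation}\label{e:slow}
R\le N_B(X^l)\,P(B,j)\quad
\text{whenever $|B|\ge2$, $j\ge0$ and $j+t-|B|\le l$.}
\end{equation}
For $l=0$ the conditions force $j=0$ or $|B|>t$, so \eqref{e:slow} holds. The
case $l=n+t-2$, $j=n$ gives the lemma.

Given $X^l$, a task is now a pair $(B,j)$ with $|B|\ge2$, $j\ge1$ and
$j+t-|B|=l+1$, and its subgroup is $M=N_B(X^l)P(B,j)$. By \eqref{e:slow} and
Proposition \ref{p:chain}(3), there is $u\in R$ with $R\le M\nc{u}$. Let $(B,j)$
and $(B',j')$ be distinct tasks with $B\cap B'\ne\emptyset$ and $|B|\le|B'|$.
Then $B\ne B'$, so $B^*=B\cup B'$ is strictly larger than $B$. By \eqref{e:slow},
$MM'\ge N_{B^*}(X^l)P(B^*,j)\ge R$.

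For each $i$, Lemma \ref{l:CRT}(2) therefore provides $x(i)\in R$ with the
following property: for every task with $i\in B$, modulo $M$ we have
$x(i)\equiv u$ if $i=\max B$ and $x(i)\equiv1$ otherwise. Then $u\in MN_B(x)$
for every task, so we may take $X^{l+1}=X^l\cup\{x\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pairs}]
Start with $X_0$. While the level $t$ exceeds $2n$, each use of Lemma
\ref{l:fast} multiplies $t-2n$ by at most $3/4$. So $O(\log t_0)=O(s)$ elements
bring us to level $2n$. By Lemma \ref{l:slow}, fewer than $3n$ more bring us to
level $1$.
\end{proof}

\subsection{From pairs to $k$-tuples: the proof of Theorem \ref{t:general}}
It is enough to treat $F^m$, since we can then take the image under a product of
epimorphisms $F\to G_i$. Let $S_0$ be generated by the diagonal copy of $F$ and
the set $X$ of Proposition \ref{p:pairs}. Its image in the factors $i,j$
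contains the diagonal and the elements $(1,x(i)^{-1}x(j))$ for $x\in X$, so it
contains $N_{\{i,j\}}(X)\times N_{\{i,j\}}(X)$. Thus $S_0$ virtually surjects to
pairs. By Theorem \ref{t:VS}(1), it contains $\gamma_m(E)^m$ for some normal
subgroup $E$ of finite index in $F$.

The $\Q F$-module $V=H_1(E,\Q)$ is the cycle space of the Cayley graph of $F/E$.
It is therefore a submodule, and so a quotient, of $\Q[F/E]^r$. Choose
$e_1,\dots,e_r\in E$ whose classes generate it. Let $S$ be generated by $S_0$
and the functions
$$i\mapsto e_j^{\,i^l}\qquad(1\le j\le r,\ \ 1\le l\le k-1).$$
Then $S$ is subdirect and $d(S)\le rk+|X|$.

The span of the image of $S\cap E^m$ in $V^m$ is invariant under the diagonal
action of $F$. So it contains $i\mapsto i^lv$ for all $v\in V$ and $0\le l<k$.
By Vandermonde's determinant, it maps onto $V^I$ whenever $|I|=k$. Hence the
image of $S\cap E^m$ in $E^I$ contains $\gamma_m(E^I)$ and maps to a subgroup of
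finite index in the abelianisation. A subgroup of a finitely generated nilpotent
group has finite index if its image in the abelianisation does. So $S$ virtually
surjects to $k$-tuples. \qed

\subsection{Completing the proof}
A subdirect product of non-abelian limit groups that virtually surjects to pairs
is full, by Theorem \ref{t:VS}(1), because the factors are not virtually
nilpotent. So item (1) of Theorem \ref{t:main} follows from Theorems
\ref{t:general} and \ref{t:VS}(2).

For (2), choose epimorphisms $\chi_i:\Lambda_i\to\Z$. After Nielsen moves,
$\Lambda_i$ has generators $g_{i1},\dots,g_{ir}$ with $\chi_i(g_{i1})=1$ and
$\chi_i(g_{ij})=0$ for $j\ge2$. Let
$S_1<\Lambda_1\times\dots\times\Lambda_{k+1}$ be generated by the $g_{ij}$ with
$i\le k+1$ and $j\ge2$, together with the $g_{i1}g_{i+1,1}^{-1}$ with $i\le k$.
It maps onto the product of any $k$ of these factors. It has infinite index,
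since it lies in the kernel of $\chi_1+\dots+\chi_{k+1}$. If fewer than $k$
factors remain, let $S_2$ be their product. Otherwise let $S_2$ be the subgroup
of their product given by Theorem \ref{t:general}. Then $S_1\times S_2$
virtually surjects to $k$-tuples but not to $(k+1)$-tuples, and Theorem
\ref{t:VS} applies. The bound on its rank holds once $C_r$ is increased by $r$.

For (3), let $d=d(S)$. By Theorem \ref{t:VS}(3), $S$ virtually surjects to
$k$-tuples. So does its image $S'$ in $\Phi^m$, where $\Phi$ is free of rank $2$
and we have mapped each $\Lambda_i$ onto $\Phi$. In particular $S$ maps onto
$\Z^{2k}$, so $d\ge2k$.

Let $\Phi=\Phi_1>\Phi_2>\cdots$ be the Zassenhaus filtration at the prime $2$.
The Golod--Shafarevich theorem says that the quotient of $\Phi$ by $d$ relators
from $\Phi_l$ is infinite if $1-2\xi+d\xi^l<0$ for some $\xi\in(0,1)$; see
\cite{ershov}. Let $l$ be least such that $2^l/l\ge3d$. Then $l\ge3$ and
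$2^l/l\le6d$, and the inequality holds with $\xi=(1+1/l)/2$.

The graded group of the filtration is the free restricted Lie algebra on two
generators. So $\Phi_j/\Phi_{j+1}$ has dimension $\sum W_e$, where $e$ runs over
the divisors of $j$ for which $j/e$ is a power of $2$ and the Witt number $W_e$
is at most $2^e/e$. This dimension is at most $2^j/j+2^{j/2+1}$. Hence
$\log[\Phi:\Phi_l]=O(2^l/l)$, and so $[\Phi:\Phi_l]\le2^{Cd}$ for an absolute
constant $C$.

If $m>2^{Cd^2}$, there are coordinates $i\ne j$ in which each of the $d$
generators of $S'$ has the same value modulo $\Phi_l$. The $d$ differences
normally generate a subgroup $N$ of infinite index in $\Phi$. The image of $S'$
in the factors $i,j$ lies in $\{(g,h):gN=hN\}$, which has infinite index. This
contradiction shows that $m\le2^{Cd^2}$. \qed

\begin{proof}[Proof of Corollary \ref{c:delta}]
The lower bound comes from Theorem \ref{t:main}(1) with $r=k=2$ and $D=F^m$.
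These groups contain a direct product of $m$ non-abelian free groups, by Theorem
\ref{t:VS}(1). For the upper bound we may assume that the subgroup is subdirect.
As shown in \cite[Section 3]{ashot}, at most $d$ of the factors are then
abelian, and the projection to the others is a finitely presented full subdirect
product. Theorem \ref{t:main}(3) applies to this projection.
\end{proof}

\section{The Ree groups}\label{s:ree}

Here we prove Theorem \ref{t:simple} for $G={}^2G_2(q)$, where $q=3^{2e+1}$ may
be assumed large. The notation of this section is independent of the preceding
ones. The plan is to deduce a positive proportion of the multiplication table of
$G$ from $O(\log q)$ relations, and then to apply the
Balog--Szemer\'edi--Gowers theorem. The first step adapts Suzuki's use of the
centre of a Sylow subgroup in presenting the Suzuki groups; cf.~\cite{GKKL}.

For $x\in\Fq$ write $\bar x=x^\theta=x^{3^{e+1}}$, so that $\theta^2=3$. From
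$(\theta+2)(\theta-2)=-1$ and $(\theta+1)(\theta-1)=2$ we see that the maps
$x\mapsto x^{\theta\pm2}$ are bijections of $\Fq^*$, and that each of
$x^{\theta\pm1}$ determines $x$ up to sign. Also, $-1$ is not a square.

We use Tits's model of $G$ \cite{DW}, with conventions chosen so that $G$ acts
on the left. Let $U=\Fq^3$, with identity $0$ and product
$$(a,b,c)(a',b',c')=(a+a',\ b+b'+\bar aa',\ c+c'-ab'+a'b-\bar aaa').$$
The group $U$ acts on $\Omega=U\cup\{\infty\}$ by left translation, fixing
$\infty$. The cyclic group $H\cong\Fq^*$ acts by
$(a,b,c)\mapsto(\lambda a,\lambda^{\theta+1}b,\lambda^{\theta+2}c)$, also fixing
$\infty$. Put
\begin{gather*}
u=a^2b-ac+\bar b-\bar aa^3,\qquad v=\bar a\bar b-\bar c+ab^2+bc-\bar a^2a^3,\\
M=av+bu=a(\bar a\bar b-\bar c)+b\bar b-\bar aa^3b-a^2b^2-\bar a^2a^4,
\end{gather*}
and $N=M+c^2$. The involution $\omega$ exchanges $0$ with $\infty$ and sends
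every other point $(a,b,c)$ to $(-v/N,-u/N,-c/N)$. Then
$G=\langle U,H,\omega\rangle$ is doubly transitive on $\Omega$, the stabiliser
of $\infty$ is $B=UH$, and $\omega$ inverts $H$.

\subsection{Good triples}
The soluble group $B$ is generated by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and a
generator $h$ of $H$. By Corollary \ref{c:rels} it has a presentation on these
generators with $O(\log q)$ relations. Adjoin a generator $\omega$ and the
relations $\omega^2=(\omega h)^2=1$ to obtain a group $\Gamma$ with an
epimorphism $\pi:\Gamma\to G$. Each element of $G\smallsetminus B$ has a unique
expression $x\omega y$ with $x\in U$ and $y\in B$. Reading these expressions,
and the elements of $B$, in $\Gamma$ gives a section $\sigma:G\to\Gamma$ with
$$\sigma(ygy')=y\,\sigma(g)\,y'\quad(y,y'\in B),\qquad
\sigma(g^{-1})=\sigma(g)^{-1}.$$

Call a triple $(g_1\infty,g_2\infty,g_3\infty)$ {\em good} if
$$\sigma(g_1^{-1}g_2)\,\sigma(g_2^{-1}g_3)=\sigma(g_1^{-1}g_3).$$
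This property is $G$-invariant, and it depends neither on the representatives
$g_i$ nor on the order of the points. If $p=g_0\infty$ forms a good triple with
each pair of the points $g_i\infty$, then
$\sigma(g_i^{-1}g_j)=\sigma(g_0^{-1}g_i)^{-1}\sigma(g_0^{-1}g_j)$, so
$(g_1\infty,g_2\infty,g_3\infty)$ is good. We call this the {\em cone rule}.

Add one relation to $\Gamma$ to make $(\infty,0,(0,0,1))$ good, and keep the
notation $\Gamma,\pi,\sigma$. Let $Z=\{(0,0,c)\}$. As $ZH$ is doubly transitive
on $Z$, the cone rule shows that every triple of distinct points of $Z$ is good.
A {\em circle} is a $G$-translate of $Z\cup\{\infty\}$. A triple is
{\em regular} if it is a $G$-translate of a triple of distinct points of $Z$
with non-zero sum. Regular triples are good, and regularity does not depend on
the order of the points.

Let $n(s)=\bar ss^2$ and $c_s=(s,0,-n(s))$. For $\zeta\ne0$ we have
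$\omega(0,0,\zeta)=c_s$ with $s=\zeta^{\theta-2}$. So
$\mathcal O=\{\infty\}\cup\{c_s:s\in\Fq\}$ is a circle, and it is $H$-invariant.
Put
$$z(s,t)=c_s^{-1}c_t=\bigl(t-s,\ -\bar s(t-s),\ n(s)-n(t)\bigr),$$
and call $(s,t)$ {\em generic} if $st(s^2-t^2)\ne0$. By translating the first
point of a triple in $Z$ to $0$ and then applying $\omega$, we see that
\begin{equation}\label{e:reg}
(\infty,x,y)\text{ is regular}\iff x^{-1}y=z(s,t)\text{ with $(s,t)$ generic.}
\end{equation}

Let $g(s,t)=\bar ss^2+\bar sst+\bar tt^2$. Substituting $(a,b,c)=z(s,t)$ gives
$$u=\bar ss^3-\bar tt^3-ac=-s\,g(s,t),\qquad v=\bar su,\qquad M=0.$$
Hence, for generic $(s,t)$,
\begin{equation}\label{e:omega}
\omega z(s,t)=\bigl(\bar ss\,g(s,t)/c^2,\ s\,g(s,t)/c^2,\ -1/c\bigr),
\qquad c=n(s)-n(t)\ne0.
\end{equation}
The triple $(\infty,0,\omega z(s,t))$ is regular. So by \eqref{e:reg} the first
coordinate in \eqref{e:omega} is non-zero, and $g(s,t)\ne0$ for all generic
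$(s,t)$.

\subsection{Counting tents}
A {\em tent} is a quadruple $(p;x_1,x_2,x_3)$, not contained in a circle, such
that the three triples $(p,x_i,x_j)$ with $i<j$ are regular. By the cone rule,
its {\em base} $(x_1,x_2,x_3)$ is good.

\begin{lemma}\label{l:many}
There are at least $\frac12(q-3)(q-30)|G|$ tents.
\end{lemma}

\begin{proof}
Fix one of the $(q-3)/2$ squares $\rho\ne0,1$. For $w,\delta\in\Fq$ put
$$z_1=z(w-1,\,w-\bar\rho),\quad z_2=z(w-\bar\rho+\delta,\,w+\delta),\quad
z_3=z(w-1+\rho\delta,\,w+\rho\delta).$$
The first two coordinates of $z_1z_2$ and $z_3$ agree. In terms of
$$\beta(x,y)=n(x+y)-n(x)-n(y)=(y-x)(\bar xy-\bar yx),$$
their third coordinates differ by
$$\beta(w-\bar\rho,\delta)-\beta(w,\delta)+\beta(w,\rho\delta)
-\beta(w-1,\rho\delta)+(1-\bar\rho)\bar\rho\bar\delta.$$
On expansion, this is $\delta$ times the left side of
\begin{equation}\label{e:tent}
(1-\rho)(\rho^2\delta+\bar\rho\bar\delta)+(\bar\rho-\rho)\bar w
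+(\rho^3-\rho)w+\rho-\rho^3\bar\rho=0.
\end{equation}
The additive map $\delta\mapsto\rho^2\delta+\bar\rho\bar\delta$ is bijective,
because $\bar\delta/\delta$ is a square for $\delta\ne0$ while
$-\rho^2/\bar\rho$ is not. So \eqref{e:tent} has exactly $q$ solutions
$(w,\delta)$.

Discard the solutions with $\delta=0$, and those for which one of the three
pairs defining $z_1,z_2,z_3$ is not generic. They lie on ten lines: the line
$\delta=0$, and three lines $w+\mu\delta={\rm const}$ for each
$\mu\in\{0,1,\rho\}$. On each line, \eqref{e:tent} takes the form
$\alpha\xi+\alpha'\bar\xi=\alpha''$. On the first, $\xi=w$ and
$\alpha=\rho^3-\rho$. On the others, $\xi=\delta$ and
$\alpha=\rho(1-\rho)(\rho+\mu+\mu\rho)$. In every case $\alpha\ne0$, so the
additive map $\xi\mapsto\alpha\xi+\alpha'\bar\xi$ has kernel of order at most
$3$. Thus at most $30$ solutions are discarded.

For each remaining solution, $(\infty;0,z_1,z_3)$ is a tent. Indeed, the three
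triples are regular by \eqref{e:reg}. Every circle through $\infty$ is a
$B$-translate of $Z\cup\{\infty\}$ or of $\mathcal O$, and $B$ acts affinely on
the coordinates $(a,b)$. So the finite points of such a circle project into a
line of the $(a,b)$-plane. The projections of $0,z_1,z_3$ are not collinear,
because $\rho\delta\ne0$.

These tents are distinct, since $z_1$ determines $w$ and $\rho$. The first
coordinate of $z_3$ is $1$, so they have trivial stabilisers and lie in distinct
$G$-orbits.
\end{proof}

\begin{lemma}\label{l:few}
The number of tents with a given base is bounded independently of $q$.
\end{lemma}

\begin{proof}
We may take the base to be $(\infty,0,x)$. The apex is then $p=z(s,t)$ with
$(s,t)$ generic. By \eqref{e:reg}, applied to the tent and to its image under
$\omega$, the pair $(s,t)$ is a common zero of
$$E_1=M(x^{-1}p)\qquad\text{and}\qquad
E_2=M\bigl((\omega x)^{-1}\,\omega p\bigr).$$

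Now treat $s,t,\bar s,\bar t$ as independent variables. Extend $\theta$ to
$\Fq(s,t,\bar s,\bar t)$ by $s\mapsto\bar s\mapsto s^3$ and
$t\mapsto\bar t\mapsto t^3$. Using \eqref{e:omega}, we regard $E_1,E_2$ as
rational functions, whose degrees are bounded independently of $q$ and $x$. Each
tent gives a point of affine $4$-space at which $E_1,E_2,E_1^\theta,E_2^\theta$
are defined and vanish. By B\'ezout's theorem, it suffices to show that their
Jacobian determinant is non-zero at this point.

The derivations $\partial_s,\partial_t$ kill the image of $\theta$. Moreover
$\partial_{\bar s}f^\theta=(\partial_sf)^\theta$, and similarly for $t$. So the
Jacobian matrix is block triangular, with determinant $J^{1+\theta}$, where
$J=\det\partial(E_1,E_2)/\partial(s,t)$. We write ${\rm d}$ for the differential
in $s,t$ alone, and must show that ${\rm d}E_1$ and ${\rm d}E_2$ are independent
at our point.

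The polynomial $M$ involves $c$ only through $\bar c$, and each of its monomials
has degree $1$ modulo $3$ in $(a,b)$. Hence $aM_a+bM_b=M$. At a point
$z(\xi,\eta)$ with $(\xi,\eta)$ generic, we therefore have
$$M_b=\bar b-\bar aa^3+a^2b=\bar\xi\xi^3-\bar\eta\eta^3
=(\xi^{\theta+1}-\eta^{\theta+1})^\theta\ne0,\qquad M_a=\bar\xi M_b.$$
At our point $x^{-1}p=z(\xi,\eta)$ for such a pair. Let $a_p=t-s$ and $a_x$ be
the first coordinates of $p$ and $x$. The first two coordinates of $x^{-1}p$
have differentials ${\rm d}a_p$ and $-(\bar s+\bar a_x)\,{\rm d}a_p$. Since
$\eta-\xi=t-s-a_x$, we obtain
$${\rm d}E_1=M_b\cdot(\bar\eta-\bar t)\,{\rm d}a_p.$$
If $\eta=t$, then $x=c_s^{-1}c_\xi$ and the whole tent lies in the circle
$c_s^{-1}\mathcal O$, which is forbidden. So ${\rm d}E_1$ is a non-zero multiple
of ${\rm d}a_p={\rm d}t-{\rm d}s$.

The only property of the coordinate functions of $p$ used in this calculation is
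that ${\rm d}$ kills the ratio of the first two. By \eqref{e:omega}, $\omega p$
has the same property. Applying the calculation to the image of the tent under
$\omega$, we find that ${\rm d}E_2$ is a non-zero multiple of ${\rm d}a'$, where
$a'=\bar ss\,g(s,t)/c^2$.

Finally, $\partial=\partial_s+\partial_t$ kills $a_p$. From
$$\partial c=\bar tt-\bar ss,\qquad
\partial\bigl(s\,g(s,t)\bigr)=(t-s)\,\partial c,\qquad
(t-s)c+s\,g(s,t)=-t\,g(t,s),$$
we get $\partial a'=\bar st(\bar ss-\bar tt)\,g(t,s)/c^3$. This is non-zero
because $(t,s)$ is generic. Thus $J\ne0$.
\end{proof}

\subsection{From a positive proportion to the whole group}
We have $|G|=q^3(q^3+1)(q-1)$ and $|\Omega|=q^3+1$. By Lemmas \ref{l:many} and
\ref{l:few}, at least $\varepsilon|\Omega|^3$ triples are good, where
$\varepsilon>0$ is absolute. Equivalently, $\sigma(g)\sigma(g')=\sigma(gg')$ for
at least $\varepsilon|G|^2$ pairs $(g,g')$. So, by Cauchy--Schwarz, the set
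$A=\sigma(G)$ has multiplicative energy at least $\varepsilon^2|A|^3$.

The non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{tao} now
provides an integer $\kappa=\kappa(\varepsilon)$, a finite symmetric set
$Y\subset\Gamma$ containing $1$, and an element $\gamma\in\Gamma$, such that
$$|A\cap\gamma Y|\ge|A|/\kappa\qquad\text{and}\qquad
|Y^j|\le\kappa^j|A|\quad(j\ge1).$$
In particular $|\pi(Y)|\ge|G|/\kappa$. As $G$ is simple and large, $\pi(Y)$
generates it. Every third vertex on a geodesic in the Cayley graph gives a new
disjoint translate of $\pi(Y)$, so $\pi(Y^l)=G$ for $l=3\kappa$.

Choose a section $\sigma':G\to Y^l$ and let $W=Y^{3l}\cap\ker\pi$. The products
$w\sigma'(g)$ with $w\in W$ and $g\in G$ are distinct elements of $Y^{4l}$, so
$|W|\le\kappa^{4l}$. Add the elements of $W$ to the relators of $\Gamma$. This
makes $\sigma'$ a homomorphism. Then add the relation $y=\sigma'(\pi(y))$ for
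each of the five generators $y$, which makes $\sigma'$ surjective. All of the
added relations hold in $G$, so we have presented $G$ with $O(\log q)$
relations. Passing to a generating pair costs two more
\cite[Lemma 2.1]{GKKL}. This completes the proof of Theorem \ref{t:simple}. \qed

\section{Remarks and questions}

\subsection{The role of finite groups}
Some input resembling Theorem \ref{t:simple} is unavoidable. Let $Q$ be a finite
quotient of $F$, and suppose that a $d$-generator subgroup of $F^m$ virtually
surjects to pairs, where $m>|Q|^d$. Then there are two coordinates in which each
generator has the same image in $Q$. The $d$ differences define a finite
quotient of $F$ that maps onto $Q$. So Theorem \ref{t:general} itself implies
that every $r$-generator finite group $Q$ is a quotient of a finite group with
$r$ generators and $O(1+\log|Q|)$ relations.

\subsection{Constants and explicit generators}
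We have not determined the best dependence of $C_r$ on $r$, nor whether
$d^{-2}\log\delta(d)$ converges. Also, the coordinates of our generators are
long words, whereas those of a binary subgroup have length at most one. By
counting, if $O(\sqrt{\log m})$ generators distinguish $m$ coordinates, then
some of their entries have length at least a constant multiple of
$\sqrt{\log m}$. It would be interesting to know whether entries of length
polynomial in $\log m$ suffice.

\end{document}
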